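# Bordism categories with singularities are oplax cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Stewart's conjecture that extending a fully local topological field theory across a class of conical singularities is the same as giving a symmetric monoidal oplax natural transformation from the trivial theory to the theory on the links. The result holds in every dimension and codimension, for arbitrary links, tangential structures and targets, and it does not assume the cobordism hypothesis. As a consequence, the ordinary cobordism hypothesis implies the cobordism hypothesis with singularities for geometrically defined bordism categories. The main geometric step shows that passing to the deepest singular stratum is a fibration of higher categories.

## 1. Introduction

A fully local field theory with defects is a symmetric monoidal functor out of a bordism category whose manifolds may have singularities. Lurie's cobordism hypothesis with singularities [Lu09, Theorem 4.3.11] describes such functors, one stratum at a time, by dualizable morphisms. Stewart [St26] proposed a second description, by the oplax natural transformations of Johnson-Freyd–Scheimbauer [JFS17]. He proved that, given the ordinary cobordism hypothesis, either description implies the other, and he left the oplax description as a conjecture. In this paper we prove that conjecture.

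Let $\mathcal S$ be an $n$-dimensional singularity datum of length $k\geq1$, and let $\mathcal S'$ be its truncation to length $k-1$. The deepest stratum carries a tangential structure $(X_k,\zeta_k)$ of rank $n-k$, and its links form a bundle $E_k\to X_k$. Write $\mathcal A=\mathrm{Bord}_{n-k}^{(X_k,\zeta_k)}$. Sending $M$ to $E_M=M\times_{X_k}E_k$ defines a symmetric monoidal functor
$$\mathrm{Link}:\mathcal A\longrightarrow\Omega^{k-1}\mathrm{Bord}_n(\mathcal S').$$

**Theorem A.** *Let $\mathcal C$ be any symmetric monoidal $(\infty,\infty)$-category and $Z':\mathrm{Bord}_n(\mathcal S')\to\mathcal C$ a symmetric monoidal functor. The following spaces are naturally equivalent:*

1. *symmetric monoidal extensions $Z:\mathrm{Bord}_n(\mathcal S)\to\mathcal C$ of $Z'$;*
2. *symmetric monoidal oplax natural transformations $\beta:\mathbb 1\Rightarrow\Omega^{k-1}Z'\circ\mathrm{Link}$.*

*If $Z$ corresponds to $\beta$ and $M$ is closed, then $\beta_M$ is the value of $Z$ on the fibrewise cone $\varnothing\to E_M$.*

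This is the conjecture of [St26, §3.4]. Theorem A assumes no form of the cobordism hypothesis. The two corollaries below assume only the ordinary one. Following [St26], a morphism is *ambiently $n$-dualizable* if it lies in the maximal subcategory with $n$-duals.

**Corollary B.** *The ordinary cobordism hypothesis implies the cobordism hypothesis with singularities. That is, evaluation on cones identifies extensions of $Z'$ with $O(n-k)$-equivariant families of ambiently $n$-dualizable $k$-morphisms $\mathbb 1\to Z'(E_{\tilde x})$, indexed by the frames $\tilde x$ of $\zeta_k$.*

For a domain wall, the bulk and wall structures are related by a bundle map $\mathbb R\oplus\zeta_1\to\zeta_0$. It induces the truncation functor $\delta:\mathrm{Bord}_{n-1}^{(X_1,\zeta_1)}\to\mathrm{Bord}_n^{(X_0,\zeta_0)}$.

**Corollary C.** *Assume the ordinary cobordism hypothesis. A fully local domain wall is equivalent to a pair of bulk theories $F_A,F_B$ together with a symmetric monoidal oplax natural transformation $F_A\delta\Rightarrow F_B\delta$.*

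In [St26], the conclusion of Corollary C is obtained under the additional assumption of the cobordism hypothesis for defects.

**Warning.** Neither [Lu09] nor [St26] fixes a model for $\mathrm{Bord}_n(\mathcal S)$. We use the extension to singular manifolds of the Segal space model of [Lu09, CS19], constructed in Section 3.

Stewart also states a globular form of his conjecture, for flags of defects. We do not prove that form unconditionally. Corollary C is its domain wall case. In higher codimension it follows from Corollary B and [St26, §3.3], provided one regards the cobordism hypothesis for flags as a special case of the one with singularities, as is done there. We do not rederive that identification.

**The geometric picture.** Passing to the deepest stratum gives a functor $\mathrm{Bord}_n(\mathcal S)\to B^k\mathcal A$ with fibre $\mathrm{Bord}_n(\mathcal S')$. We show that it is a fibration, whose cocartesian cells are collars. This uses one explicit bending of a corner, which works in all degrees at once. We then map a smaller fibration into it, made of manifolds with a height function, and recognize the smaller one as the oplax cone on $B^{k-1}\mathcal A$. The transformation in Theorem A comes from cocartesian lifting, so we never have to unfold products of manifolds with corners by hand.

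**Earlier work.** The closest result is due to Masuda [Ma26, §6.3]. He defines cobordism categories with singularities algebraically, as iterated extensions of categorical spectra, and proves the cobordism hypothesis with singularities for them from the ordinary one. Theorem A shows that the geometric bordism categories are such extensions, a comparison asked for in [St26]. Masuda's stability theorem is an essential input to our proof.

The expectation that collars should explain the conjecture is stated in [St26]. Studying bordism categories through boundary fibrations goes back to [Lu09, §3.3]. Steimle [Ste21] proved that the boundary functor of the cobordism $(\infty,1)$-category is a cocartesian fibration, and Proposition 4.1 is a fully extended, singular version of his result. Haugseng–Nikolaus [HN26] build bordism categories from such boundary functors, leaving the comparison with [CS19] open. Lemma 2.4 is close in spirit to Heine's Whitehead theorem [He26].

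**Outline of the paper.** Section 2 gives categorical criteria for recognizing pushouts and cones. Section 3 constructs the bordism categories, and Section 4 proves the fibration theorem. Section 5 proves Theorem A and its corollaries.

## 2. Fibrations and oplax cones

In this section we reduce Theorem A to statements about cocartesian cells. From now on, *category* means $(\infty,\infty)$-category and *monoidal* means symmetric monoidal.

### 2.1 Definitions and cited results

Write $\Omega\mathcal C=\mathrm{End}(\mathbb 1)$ and let $B$ be the left adjoint of $\Omega$ on monoidal categories. Let $\mathcal C^\circ$ be the result of reversing all cells. A monoidal category $\mathcal Q$ is *connected* if every object is equivalent to $\mathbb 1$. In that case $B\Omega\mathcal Q\simeq\mathcal Q$.

The oplax arrow category $\mathcal C^\to$ of [JFS17] is given by the right adjoint of the Gray product $[1]\otimes-$. An arrow from $f$ to $g$ in it is a triple $(u,u',gu\to u'f)$. Let $\mathcal C_{c/}$ be the fibre over $c$ of the source functor.

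A monoidal oplax transformation $\beta:\mathbb 1\Rightarrow F$ is a monoidal lift of $F:\mathcal E\to\mathcal C$ to $\mathcal C_{\mathbb 1/}$. It assigns to each $j$-cell a $(j+1)$-cell, called its component. For an object $e$ and an arrow $w:e\to\mathbb 1$, the components have the form
$$\beta_e:\mathbb 1\to Fe,\qquad \beta_w:\mathrm{id}_{\mathbb 1}\to Fw\circ\beta_e.\tag{1}$$
Suspension is formed with the Gray product on the other side, so $\Omega(\mathcal C_{\mathbb 1/})\simeq(\Omega\mathcal C)_{\mathbb 1/}$. Hence (1) also holds in all iterated loop categories.

Let $\mathrm{Cone}$ be the left adjoint of $\mathcal C\mapsto\mathcal C_{\mathbb 1/}$ on monoidal categories. A monoidal functor out of $\mathrm{Cone}(\mathcal E)$ is then a monoidal functor $F$ on $\mathcal E$ together with a transformation $\mathbb 1\Rightarrow F$.

**Definition 2.1.** Let $p:\mathcal X\to\mathcal Y$ be a map of categories, or of $n$-fold Segal spaces that need not be complete. An arrow $c:x\to x'$ is *cocartesian* if
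$$\mathcal X(x',x'')\to\mathcal X(x,x'')\times_{\mathcal Y(px,px'')}\mathcal Y(px',px'')$$
is an equivalence for every $x''$. A $j$-cell is cocartesian if it is so as an arrow of its iterated Hom object.

We call $p$ a *fibration* if every cell of $\mathcal Y$ with a lift of its source has a cocartesian lift, and cocartesian cells are closed under all compositions and whiskerings. A monoidal $p$ is a *monoidal fibration* if they are also closed under $\otimes$. A *map of fibrations* is one that preserves cocartesian cells.

These are the anticocartesian fibrations of [GH26]. Reversing even-dimensional cells turns them into the left cartesian fibrations of [Lo23], and exchanges lax with oplax. We quote the following results in our convention.

**(F1)** [GH26; Lo23, §5.2] The projection $\mathcal Q_{q/}\to\mathcal Q$ is the free fibration on $q$. Thus maps of fibrations from it to $\mathcal X$ correspond to objects of the fibre $\mathcal X_q$. A $j$-cell of $\mathcal Q_{q/}$ is cocartesian exactly when its underlying $(j+1)$-cell in $\mathcal Q$ is invertible.

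**(F2)** [Lo23, §5.2.3 and Chapter 6] Colimits of fibrations over $\mathcal Q$, along maps of fibrations, are computed on total categories. Taking a fibre preserves these colimits. A map of fibrations is an equivalence if it is so on fibres.

**(F3)** [Ma26, Theorem C] There is a natural equivalence $\mathrm{Cone}(\mathcal E)\simeq(B\mathcal E^\circ)_{\mathbb 1/}$. It identifies $\mathcal E$ with the fibre over $\mathbb 1$, and the quotient map $\mathrm{Cone}(\mathcal E)\to B\mathcal E^\circ$ with the projection.

Here (F3) is Masuda's equivalence between the lax cofibre of $f$ and the lax fibre of $\Sigma f$, applied to the identity of a connective categorical spectrum.

Under (F3), *the components of the universal transformation are cocartesian*. By naturality it suffices to check this on the generator of the free monoidal category on a $j$-cell. In that case $B\mathcal E^\circ$ is an $(\infty,j+1)$-category, so (F1) shows that every $(j+1)$-cell of the slice is cocartesian.

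**Lemma 2.2.** *Let $p:\mathcal X\to\mathcal Y$ be a fibration of $n$-fold Segal spaces. Completion preserves pullbacks along $p$. The completion $\hat p$ is a fibration, and its cocartesian cells are those equivalent to cocartesian cells of $p$.*

*Proof.* Completion is essentially surjective and acts on Hom objects by completion. We induct on $n$, the case $n=0$ being trivial.

By induction, the pullback squares in Definition 2.1 remain pullbacks after completion. So cocartesian arrows stay cocartesian, and $\hat p$ has all the required lifts. Uniqueness of cocartesian lifts gives the description of its cocartesian cells and their closure properties.

Given $f:\mathcal Y'\to\mathcal Y$, induction also shows that the completion of $\mathcal X\times_{\mathcal Y}\mathcal Y'$ maps fully faithfully to the pullback of the completions. An object of the latter is represented by $x$, $y'$ and an arrow $e:px\to fy'$ that becomes invertible. Lift $e$ to a cocartesian arrow $x\to x'$. This lift also becomes invertible, so the object comes from $(x',y')$. ∎

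### 2.2 Recognizing pushouts and cones

**Lemma 2.3.** *Let $\mathcal U\to\mathcal B$ be a monoidal map of monoidal fibrations over a connected $\mathcal Q$. Let $\mathcal D\to\mathcal B'$ be the map on fibres over $\mathbb 1$. Then $\mathcal B\simeq\mathcal B'\sqcup_{\mathcal D}\mathcal U$ as monoidal categories.*

*Proof.* The pushout is the realization of the bar construction $\mathcal B'\times\mathcal D^\bullet\times\mathcal U$. Each term is a fibration over $\mathcal Q$. The simplicial maps and the augmentation to $\mathcal B$ are maps of fibrations, because $\otimes$ preserves cocartesian cells. On fibres over $\mathbb 1$ we obtain $|\mathcal B'\times\mathcal D^\bullet\times\mathcal D|\simeq\mathcal B'$. Now apply (F2). ∎

A monoidal category has *$m$-duals* if its objects are dualizable and its $i$-cells have both adjoints for $0<i<m$. For $m=0$ we impose no condition.

**Lemma 2.4.** *Let $p:\mathcal U\to\mathcal Q$ be a monoidal fibration of $(\infty,n)$-categories with fibre $\mathcal D$, in which every $n$-cell is cocartesian. Suppose that $\mathcal Q$ is connected, that $\Omega\mathcal Q$ has $(n-1)$-duals, and that:*

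1. *for $j\leq n-2$, every object of $\Omega^j\mathcal U$ receives a cocartesian arrow from $\mathbb 1$;*
2. *$\mathbb 1$ is initial in $\Omega^{n-1}\mathcal U$.*

*Then $\mathcal U\simeq\mathrm{Cone}(\mathcal D)$ under $\mathcal D$. For an object $M$ of $\Omega^j\mathcal D$, the component of the universal transformation is the unique cocartesian arrow $\mathbb 1\to M$.*

*Proof.* Put $\mathcal E=(\Omega\mathcal Q)^\circ$. By (F1), the unit of $\mathcal U$ determines a map of fibrations $\mathcal Q_{\mathbb 1/}\to\mathcal U$. It is monoidal because the free fibration construction preserves finite products.

By (F3), this map is a transformation $\beta:\mathbb 1\Rightarrow\phi$ with cocartesian components, where $\phi:\mathcal E\to\mathcal D$ is the map on fibres. Applying $p$ to the components gives the tautological identification of cells of $\mathcal E$ with cells of $\Omega\mathcal Q$. By (F2), it suffices to prove that $\phi$ is an equivalence.

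For $j<n$ and $q\in\Omega^j\mathcal Q$, cocartesian transport of the unit gives a map of spaces
$$\tau_q:\mathrm{Hom}(\mathbb 1,q)^\simeq\to(\Omega^j\mathcal U)_q^\simeq.$$
For $j\leq n-2$ it is surjective on components, by the first hypothesis. For $j=n-1$ it is an equivalence, since $\Omega^{n-1}p$ is a left fibration whose total category has $\mathbb 1$ as an initial object. Taking $j=0$ and $q=\mathbb 1$ shows that $\phi$ is essentially surjective, and settles the case $n=1$.

Now let $e\in\Omega^j\mathcal E$ with $j\leq n-2$, and put $q=p\beta_e\in\Omega^{j+1}\mathcal Q$. Since $\beta_e$ is cocartesian, precomposition with it identifies $\mathrm{Hom}_{\Omega^j\mathcal D}(\phi e,\mathbb 1)$ with $(\Omega^{j+1}\mathcal U)_q$. The assignment $w\mapsto p\beta_w$ identifies arrows $e\to\mathbb 1$ with arrows $\mathbb 1\to q$. By (1), these identifications turn $\tau_q$ into $w\mapsto\phi w$. Therefore
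$$\mathrm{Hom}(e,\mathbb 1)\to\mathrm{Hom}(\phi e,\mathbb 1)$$
is essentially surjective. For $j=n-2$ it is an equivalence of spaces.

Finally, let $x,x'$ be any parallel $j$-cells of $\mathcal E$, with $j\leq n-2$. Taking mates repeatedly, as in the Folding Lemmas of [St26, §2.4], identifies $\mathrm{Hom}(x,x')$ with $\mathrm{Hom}(e,\mathbb 1)$ for some $e\in\Omega^j\mathcal E$. This uses only duals of objects and adjoints of cells of dimension at most $j$, all of which $\phi$ preserves. So $\phi$ is essentially surjective on all iterated Hom categories and an equivalence on the top ones. It is therefore an equivalence.

For the last assertion, the space of cocartesian arrows $\mathbb 1\to M$ is the fibre of $(\Omega^j\phi)^\simeq$ over $M$, which is contractible. ∎

## 3. Bordism categories with singularities

In this section we construct the bordism categories, together with two auxiliary Segal spaces for manifolds with a free boundary.

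### 3.1 Singular manifolds

We use the singularity data of [Lu09, §4.3] in smooth form. A datum of length $k$ consists of vector bundles $\zeta_i\to X_i$ of rank $n-i$, for $0\leq i\leq k$, and bundles $E_i\to X_i$ of compact $(i-1)$-dimensional links, for $i\geq1$. The links have singularities of length $i-1$, and their tangent bundles are stabilized by $\zeta_i\oplus\mathbb R$.

We allow $X_i$ to be a sheaf on smooth manifolds, so that every homotopy type occurs. We fix connections on the bundles $E_i$, compatible with their cone neighbourhoods. This loses no generality, since we may include the convex choice of such a connection in $X_i$.

If $N$ is an $(n-k)$-manifold with an $(X_k,\zeta_k)$-structure, the connection makes $\mathbb R\times E_N$ an $\mathcal S'$-manifold. An *$\mathcal S$-manifold* is a space $W$ with the following data:

- a closed subspace $N$ with an $(X_k,\zeta_k)$-structure;
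- an $\mathcal S'$-structure on $W\setminus N$;
- a germ of an identification of $W$ near $N$ with the fibrewise cone on $E_N$, respecting the $\mathcal S'$-structures away from $N$.

Families over a smooth manifold $T$ are defined in the same way. All strata submerse onto $T$, and tangent spaces are taken fibrewise.

We use the usual Thom–Mather calculus. A function is *smooth* if it is smooth on strata and is pulled back from each singular stratum in a neighbourhood of that stratum. Vector fields are required to be horizontal lifts in such neighbourhoods. A map is *submersive at $x$* if its restriction to the fibrewise stratum through $x$ is. We need three facts.

**(M1)** For smooth $f:W\to\mathbb R^b$, the set of pairs $(x,\eta)\in W\times(\mathbb R^b)^*$ such that $d(\eta f)$ vanishes on the stratum at $x$ is closed.

**(M2)** Smooth partitions of unity exist. Let $Y$ be a family over $T\times\mathbb R$, with last coordinate $s$, and let $f$ be submersive at $x$. Then near $x$ there is a lift $v$ of $\partial_s$ with $vf=0$.

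**(M3)** Suppose that $v$ lifts $\partial_s$, and that $\sigma:Y\to\mathbb R$ is smooth with $v\sigma=0$. Then $\{s=\sigma\}$ is a family over $T$. Projection along $v$ identifies its fibrewise tangent spaces with those of $Y$ and transports the tangential structures.

Each fact reduces to the smooth case on the stratum through a given point. Indeed, nearby functions are pulled back from that stratum, and the projection to it is a submersion on all nearby strata. In (M3), horizontality of $v$ ensures that the transported structure is again the cone structure.

For a stack $\mathcal X$ of families, let $|\mathcal X|$ be the realization of its values on extended simplices. Concordant maps induce homotopic maps. We use two criteria of Madsen–Weiss [MW07, §2.4 and Appendix A], for a map $f:\mathcal X\to\mathcal Y$.

**(H1)** Suppose that every section of $\mathcal Y$ over any $T$ has a lift, which can be chosen to agree with any given lift near a closed subset of $T$. Then $|f|$ is an equivalence. In particular, convex choices that exist locally may be forgotten.

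**(H2)** Suppose that every concordance in $\mathcal Y$ starting at $f(x)$ lifts to one starting at $x$. Then realization preserves pullbacks along $f$.

These are stated there for sheaves of sets. Our stacks reduce to that case by embedding underlying sets in $T\times\Lambda$, for a fixed large set $\Lambda$. By (H1), applied to the Čech nerve, this does not change the realization.

### 3.2 The Segal spaces

Fix a type of singular manifold, of any dimension, and an integer $a\geq0$. A system of *cuts* of degree $(m_1,\dots,m_a)$ consists of numbers $t^i_0\leq\dots\leq t^i_{m_i}$ for each $i$. Its *box* is $\square=\prod_i[t^i_0,t^i_{m_i}]$.

For a smooth map $h:W\to\mathbb R^a$, write $h_{\geq i}=(h_i,\dots,h_a)$, and define $h_{>i}$ similarly. A point lies *on an $i$-cut* if $h_i$ takes one of the values $t^i_l$ there.

**Definition 3.1.** We define three multisimplicial stacks.

1. A cell of $\mathrm{PB}^a$ is a system of cuts and a germ of $(W,h)$ along $h^{-1}(\square)$. The map $h_{\geq i}$ must be submersive on the $i$-cuts.
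2. A cell of $\mathcal P^a$ has an additional smooth function $r$, and is a germ along $h^{-1}(\square)\cap\{r\geq0\}$. It satisfies the same condition. Where $r=0$, we also require that $r$ be submersive, and that $(r,h_{\geq i})$ be submersive on the $i$-cuts.
3. A cell of $\mathcal R^a$ is a germ along $h^{-1}(\square)\cap\{r=0\}$, satisfying the conditions of (2).

In each case the indicated subset must be compact, or proper over $T$ in a family. Face maps delete cuts and degeneracies repeat them. Restriction gives the boundary map $\partial:\mathcal P^a\to\mathcal R^a$.

A cell of $\mathcal P^a$ is *$j$-wide* if, for every $i<j$, the map $(r,h_{\geq i})$ is submersive on the $i$-cuts wherever $0\leq r\leq1$.

**Lemma 3.2.** *Requiring the cuts to lie at fixed distinct positions does not change the realizations. Neither does requiring cells to be $j$-wide.*

*Proof.* By (M1) and (H1), we may add as a contractible choice a function $\epsilon>0$ and an extension of the germ, such that the cuts $t^i_l+l\delta$ satisfy the conditions for all $0\leq\delta\leq\epsilon$. Increasing $\delta$ from $0$ to $\epsilon$ separates the cuts and keeps distinct cuts distinct. Distinct cuts can be moved to fixed positions by composing each $h_i$ with an increasing diffeomorphism of $\mathbb R$.

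Similarly, we may choose $\lambda\geq1$ such that replacing $r$ by $\lambda r$ makes the cell wide. Deforming $r$ to $\lambda r$ keeps wide cells wide. ∎

**Lemma 3.3 (Collar Lemma).** *Fix distinct cuts. Restriction to the germ along a first or last $i$-cut satisfies (H2), and so does $\partial$. The same holds for $j$-wide cells.*

*Proof.* Write the face as $\{u=0\}$, where $u=r$ or $u=\pm(h_i-t)$, with the cell lying in $u\geq0$. Let $W$ be a family over $T$. Let $Y$ be a concordance, with parameter $s\in[0,1]$, starting at the germ of $W$ along this face.

At each point of the face, one of the imposed submersion conditions contains all the others, and it involves $u$. By (M2) and a partition of unity, there is therefore a lift $v$ of $\partial_s$ near the face with two properties. It annihilates $u$, and it annihilates the functions in each submersion condition wherever that condition is imposed.

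Choose $\epsilon:T\to(0,1)$ such that $Y$ and $v$ are defined, and the conditions hold, for $0\leq u\leq\epsilon$. Choose $\lambda:\mathbb R\to[0,1]$ equal to $1$ near $(-\infty,0]$ and to $0$ near $[1,\infty)$. For $s'\in[0,1]$, replace the collar of $W$ by
$$\{s=s'\lambda(u/\epsilon)\}\subset Y.$$
By (M3), this is a family. It agrees with $W$ near $u=\epsilon$ and with $Y_{s'}$ near $u=0$. Projection along $v$ preserves the differentials of the functions annihilated by $v$, so all the submersion conditions still hold. ∎

**Proposition 3.4.** *The realizations of $\mathrm{PB}^a$, $\mathcal P^a$ and $\mathcal R^a$ are monoidal $a$-fold Segal spaces.*

*Proof.* Germs glue along closed subsets, so the Segal maps are isomorphisms of stacks. Lemmas 3.2 and 3.3 show that they remain equivalences after realization.

If $m_i=0$, every point lies on the $i$-cut, so the conditions at cuts in later directions are automatic. Sliding all later cuts onto the first one in their direction proves essential constancy.

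Tuples of cells with common cuts form a $\Gamma$-object under disjoint union. It is special by Lemma 3.2. ∎

We use the same letters for these stacks, their realizations and, where a category is required, their completions. We define $\mathrm{Bord}_n(\mathcal S)$ to be the completion of $\mathrm{PB}^n$ for $\mathcal S$-manifolds. Without singularities this is the construction of [Lu09, CS19], written with germs of abstract manifolds. We use the standard fact that the nonsingular category $\mathrm{Bord}_m^{(X,\zeta)}$ has $m$-duals [Lu09, Example 2.3.23 and §2.4].

If $a$ exceeds the dimension of the manifolds, then $h_{\geq1}$ is nowhere submersive, so cells miss the $1$-cuts. Hence $\mathrm{PB}^a$ is connected. Forgetting the convex choice of $h_1$ gives $\Omega\mathrm{PB}^a\simeq\mathrm{PB}^{a-1}$. In particular,
$$\mathcal Q:=\mathrm{PB}^n(X_k,\zeta_k)\simeq B^k\mathcal A,\qquad\mathcal D:=\mathrm{PB}^{n-1}(X_k,\zeta_k)\simeq B^{k-1}\mathcal A.$$
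The functor $\mathrm{Link}$ is adjoint to
$$\mathcal D\to\mathrm{PB}^n(\mathcal S'),\qquad(M,H)\mapsto(\mathbb R\times E_M,(H,r)),\tag{2}$$
where $r$ is the coordinate on $\mathbb R$ and the $n$-cuts are arbitrary.

## 4. The boundary fibration

This section proves the geometric result on which Theorem A rests. A $j$-cell is a cell of degree $(1,\dots,1,0,\dots,0)$ with $j$ ones.

**Proposition 4.1.** *The map $\partial:\mathcal P^a\to\mathcal R^a$ is a monoidal fibration. A $j$-cell is cocartesian if*
$$(h_j+br,\,h_{>j})\ \text{ is submersive everywhere, for every } b\geq0.\tag{3}$$

*Proof.* Fix $j$ and the degrees in all other directions, and put $y=h_j$. By Lemma 3.2 we may work with $j$-wide cells and fixed cuts. Subscripts will record the positions of the $j$-cuts. For example, cells of $\mathcal P_{02}$ have cuts at $y=0$ and $y=2$.

Call a cell of $\mathcal R_{01}$ *flat* if $(r,h_{>j})$ is submersive everywhere. Call a cell of $\mathcal P_{01}$ flat if its boundary is flat and $h_{>j}$ is submersive everywhere. Sliding the later cuts, as in Proposition 3.4, shows that flat cells model the cells that are degenerate in all directions after $j$.

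Let $\mathcal R_{01}^\flat$ denote the flat cells, and $\mathcal R_{012}^\flat$ the cells whose first piece is flat. Put
$$\mathcal L=\mathcal P_0\times_{\mathcal R_0}\mathcal R_{01}^\flat,\qquad\mathcal Z=\mathcal P_{02}\times_{\mathcal R_{02}}\mathcal R_{012}^\flat.$$
By Lemma 3.3, realization preserves these fibre products and those below. A point of $\mathcal L$ is a germ along the preimage of the L-shaped set
$$L=\{y=0,\ r\geq0\}\cup\{r=0,\ 0\leq y\leq1\}.$$

*Step 1: bent cuts.* Choose a smooth function $\chi$ with $\chi=1$ on $(-\infty,\frac13]$, with $\chi=0$ on $[\frac23,\infty)$, and with $\chi'<0$ in between. For $0<\epsilon\leq1$, put
$$\gamma_\epsilon(r)=\epsilon+(1-\epsilon)\chi(r/\epsilon),\qquad A_\epsilon=\{r\geq0,\ 0\leq y\leq\gamma_\epsilon(r)\}.$$
The regions $A_\epsilon$ are nested and shrink to $L$ as $\epsilon\to0$. Call $\epsilon$ *admissible* for a manifold defined over $A_\epsilon$ if the following hold:

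- (a) over $A_\epsilon$, the map $h_{>j}$ is submersive, and the conditions at the $i$-cuts for $i<j$ hold, including wideness;
- (b) for every $\delta\leq\epsilon$, the map $(y-\gamma_\delta(r),h_{>j})$ is submersive where $y=\gamma_\delta(r)$ and $r\geq0$.

We claim that for any representative of a point of $\mathcal L$, all small $\epsilon$ are admissible, locally uniformly in families.

Condition (a) follows from (M1) and compactness. If (b) fails for a sequence $\delta\to0$, we obtain points $x_\delta$ at which unit covectors
$$b_\delta\bigl(dy-\gamma_\delta'\,dr\bigr)+\eta_\delta\cdot dh_{>j}$$
vanish on the stratum. Pass to a convergent subsequence. By (M1), a nonzero combination of $dr$, $dy$ and $dh_{>j}$ vanishes at a point $x$ over $L$. There are three cases.

- If $r(x)>0$, then $\gamma'_\delta=0$ at $x_\delta$ for small $\delta$. This contradicts the submersivity of $(y,h_{>j})$ on the cut $y=0$.
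- If $r(x)=0$ and $y(x)\in\{0,1\}$, it contradicts the submersivity of $(r,y,h_{>j})$ there.
- If $r(x)=0$ and $0<y(x)<1$, then $|\gamma_\delta'|\to\infty$ at $x_\delta$. The limit covector has no $dy$ term, which contradicts flatness.

This proves the claim.

Let $\mathcal K$ be the stack of pairs consisting of a germ over $A_\epsilon$ that extends a point of $\mathcal L$, and an admissible $\epsilon$. Let $\mathcal Z^+$ be the stack of points of $\mathcal Z$ together with an admissible $\epsilon$.

Admissibility persists when $\epsilon$ is decreased. So a choice given near a closed subset of $T$ extends over $T$, by letting $\epsilon$ become small away from that subset. By (H1),
$$|\mathcal K|\simeq|\mathcal L|,\qquad|\mathcal Z^+|\simeq|\mathcal Z|.\tag{4}$$

*Step 2: straightening.* Choose a smooth family $f_c$, for $0<c\leq1$, of diffeomorphisms of $\mathbb R$ supported in $(0,2)$, with $f_c(c)=1$ and $f_1=\mathrm{id}$. Put
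$$F_\epsilon(r,y)=f_{\gamma_\epsilon(r)}(y).$$
Replacing $y$ by $F_\epsilon(r,y)$ carries $A_\epsilon$ to $\{r\geq 0,\ 0\leq y\leq1\}$. It changes nothing near $r=0$, $y=0$ or $y=2$.

This replacement and its inverse preserve the conditions at the $i$-cuts for $i<j$. Where $r\leq1$, this holds because $dr$ belongs to the independent family of differentials, by wideness. Where $r\geq1$, it holds because $F_\epsilon$ does not depend on $r$. The conditions at later cuts do not involve $y$. Finally, (b) with $\delta=\epsilon$ is the cut condition at $F_\epsilon=1$.

We obtain a map from $\mathcal K$ to the flat cells of $\mathcal P_{01}$, and we call its values *bent collars*. Cutting and gluing germs along $F_\epsilon=1$ gives an isomorphism of stacks
$$\mathcal Z^+\cong\mathcal K\times_{\mathcal P_1}\mathcal P_{12}.\tag{5}$$
Composing the two pieces on the right returns the original cell of $\mathcal P_{02}$, with $y$ replaced by $F_\epsilon$. Linear interpolation from $F_\epsilon$ to $y$ undoes this replacement. It is stationary near $r=0$, $y=0$ and $y=2$, and it preserves the other conditions for the reasons just given.

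*Step 3: the cocartesian property.* By (4) and (5), composing and taking boundaries gives an equivalence
$$|\mathcal K|\times_{|\mathcal P_1|}|\mathcal P_{12}|\xrightarrow{\ \simeq\ }|\mathcal P_{02}|\times_{|\mathcal R_{02}|}|\mathcal R_{012}^\flat|.$$
It lies over the equivalence $|\mathcal K|\times|\mathcal P_2|\to|\mathcal L|\times|\mathcal P_2|$.

Take the fibre over a bent collar $c:x\to x'$ and a point $x''$ of $|\mathcal P_2|$. The Segal condition for $\mathcal R$ identifies the resulting equivalence with
$$\mathcal P(x',x'')\to\mathcal P(x,x'')\times_{\mathcal R(\partial x,\partial x'')}\mathcal R(\partial x',\partial x'').$$
This holds in all later degrees. The space $|\mathcal K|\simeq|\mathcal L|$ is constant in those degrees, so $c$ is cocartesian. The first equivalence in (4) also says that every source and every arrow of $\mathcal R$ out of its boundary lift to a bent collar.

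When $m_1=\dots=m_{j-1}=1$, the iterated Hom objects are the fibres of the Segal objects just considered over a space, namely the space of boundaries of $(j-1)$-cells. Both conclusions therefore pass to them.

*Step 4: closure properties.* The stack $\mathcal K$ is natural in $m_1,\dots,m_{j-1}$. Suppose that two cocartesian $j$-cells are composable in a direction $i<j$. By (4) with $m_i=2$, their sources and boundaries lift simultaneously to a point of $\mathcal K$.

The two outer faces of this point are cocartesian, so they are equivalent to the given cells by uniqueness of lifts. The inner face is their composite, and it is a bent collar. This proves closure under composition in direction $i$, including whiskering. Closure in direction $j$ is formal. The same argument applied to pairs of cells proves closure under disjoint union.

Finally, suppose that a $j$-cell satisfies (3). Rescale $r$ to make it wide. Since $\gamma_\delta'\leq0$, the value $\epsilon=1$ is admissible. As $F_1(r,y)=y$, the cell is a bent collar. ∎

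## 5. The cobordism hypothesis with singularities

We now apply Proposition 4.1 twice: to $\mathcal S'$-manifolds in $n$ directions, and to smooth $(X_k,\zeta_k)$-manifolds in $n-1$ directions.

### 5.1 The singular stratum

Sending $(N,h)$ to the germ of $\mathbb R\times E_N$ along $r=0$, with $h$ pulled back from $N$, defines a map $\mathcal Q\to\mathcal R^n(\mathcal S')$. Put
$$\mathcal B=\mathcal Q\times_{\mathcal R^n(\mathcal S')}\mathcal P^n(\mathcal S').$$

**Lemma 5.1.** *There is an equivalence $\mathcal B\simeq\mathrm{Bord}_n(\mathcal S)$. The projection $\mathcal B\to\mathcal Q$ is a monoidal fibration with fibre $\mathrm{Bord}_n(\mathcal S')$. A cell of $\mathcal B$ is cocartesian if its image in $\mathcal P^n(\mathcal S')$ is.*

*Proof.* A cell of $\mathcal B$ is an $\mathcal S'$-manifold whose boundary is collared by $[0,\epsilon)\times E_N$. Collapsing $E_N$ to $N$ gives a cell of $\mathrm{PB}^n(\mathcal S)$. The only datum lost is the positive extension of the cone coordinate $r$ away from $N$, and this is a convex choice.

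By Lemma 3.3, the defining square of $\mathcal B$ is a homotopy pullback. The remaining assertions follow from Proposition 4.1 by base change, and from Lemma 2.2. The fibre consists of the cells with $N=\varnothing$. ∎

### 5.2 A geometric model for the cone

A cell of $\mathcal U$ consists of cuts in $n$ directions and a germ of an $(X_k,\zeta_k)$-manifold $M$ with a map $(H,g):M\to\mathbb R^{n-1}\times\mathbb R$. The germ is taken along the set where $H$ lies in the box of the first $n-1$ directions and $g\leq t^n_{m_n}$. This set must be compact. We impose two conditions:

- $H_{\geq i}$ is submersive on the $i$-cuts for $i<n$;
- the part where $g\geq t^n_0$ is a cell of $\mathcal Q$.

Restriction to that part defines $p:\mathcal U\to\mathcal Q$.

**Lemma 5.2.** *The map $p$ satisfies the hypotheses of Lemma 2.4, and its fibre is $\mathcal D$.*

*Proof.* In degree $m_n=0$, with the $n$-cut at $t$, put $r=t-g$. This identifies $p$ with $\partial:\mathcal P^{n-1}\to\mathcal R^{n-1}$. In general, cutting at the first $n$-cut gives
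$$\mathcal U_{\bullet,m_n}=\mathcal U_{\bullet,0}\times_{\mathcal Q_{\bullet,0}}\mathcal Q_{\bullet,m_n},\tag{6}$$
which is a homotopy pullback by Lemma 3.3. It follows that $\mathcal U$ is a monoidal $n$-fold Segal space.

Equation (6) says that $p$ is a left fibration in the last direction, so all $n$-cells are cocartesian and all $n$-cells lift. By pasting pullbacks, it also shows that for $j<n$ the cocartesian $j$-cells of $\partial$ are cocartesian for $p$. Hence $p$ is a monoidal fibration, by Proposition 4.1.

In the fibre we have $g<t_0^n$ everywhere. Forgetting this convex choice of $g$ identifies the fibre with $\mathcal D$. The base $\mathcal Q\simeq B^k\mathcal A$ is connected, and $\Omega\mathcal Q\simeq B^{k-1}\mathcal A$ has $(n-1)$-duals.

For the first numbered hypothesis, let $u$ be an object of $\Omega^j\mathcal U$ with $j\leq n-2$. Represent it by a cell $(M,H,r)$ of $\mathcal P^{n-1}$ that misses the cuts in the first $j$ directions. Put $y=H_{j+1}$ and place its cut at $0$.

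Choose $\delta>0$ such that $(y,H_{>j+1})$ is submersive on the compact region $-\delta\leq y\leq0$, $r\geq0$. Take cuts at $y=-\delta$ and $y=0$, and replace $r$ by
$$r'=r+Ky.$$
For large $K$, the region $r'\geq0$ misses $y=-\delta$. Moreover, $(r',H_{>j+1})$ and all the maps $(y+br',H_{>j+1})$ with $b\geq0$ are submersive on it. We obtain a $(j+1)$-cell with empty source that satisfies (3), so it is cocartesian. Its target is concordant to $u$ through the functions $r+sKy$.

For the second hypothesis, consider an arrow $\varnothing\to u$ in $\Omega^{n-1}\mathcal U$. It consists of the cell $u$ and a first cut $t^n_0\leq t_1^n$ lying below all values of $g$. This is a convex choice, so $\varnothing$ is initial. ∎

Choose a smooth function $\rho$ with $\rho=0$ on $(-\infty,1]$, with $\rho'>0$ on $(1,\infty)$, and with $\rho(r)=r$ for large $r$. Define
$$J(M,H,g)=\bigl(\mathbb R\times E_M,\ r,\ h=(H,\ g+\rho(r))\bigr).$$

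**Lemma 5.3.** *This formula defines a monoidal map of fibrations $J:\mathcal U\to\mathcal B$ over $\mathcal Q$. On fibres it induces the functor (2).*

*Proof.* The part with $r\geq0$ over the box is compact, and it lies over $\{g\leq t^n_{m_n}\}$. Where $\rho(r)=0$, it lies over the cell $p(M)$, whose cut conditions give the required ones. Where $\rho(r)>0$, we have $\partial_rh_n>0$, so the conditions follow from those on $H$. Near $r=0$ the cell is the cylinder on $p(M)$. Thus $J$ is a map over $\mathcal Q$, and it clearly respects disjoint unions.

We test cocartesian cells in $\mathcal P^n(\mathcal S')$. There we may deform $\rho(r)$ linearly to $r$, since the preceding verification applies throughout the deformation. So we may assume that $h_n=g+r$.

For an $n$-cell, $\partial_r(h_n+br)=1+b>0$. Hence its image satisfies (3) and is cocartesian.

For $j<n$, it suffices to consider a bent collar in $\mathcal P^{n-1}$, with boundary function $r_M=t-g$. On the cut $h_n=t$ of its image we have
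$$r=r_M,\qquad dr\equiv dr_M\pmod{dh_n}.$$
Also, $dh_n$ is independent of all covectors pulled back from $M$. Consequently, for any smooth $f$, the map $(f(r,H),h_n)$ is submersive at a point of this cut exactly when $f(r_M,H)$ is submersive at the corresponding point of $M$. For fixed $\epsilon$, being a bent collar is defined by conditions of this form. So the image is a bent collar with the same $\epsilon$.

On the fibre we have $g<t^n_0$. Replace $h_n$ by
$$(1-s)(g+\rho(r))+sr,\qquad 0\leq s\leq1.$$
Over the box, the derivative of this function in $r$ is positive. The coordinate $r$ also stays bounded there. The upper bound is clear, and a point over the box with $r\leq0$ must have $s>0$ and $r\geq g$. We obtain a concordance from $J$ to (2), compatible with all simplicial maps and with disjoint union. ∎

### 5.3 Proofs of the main results

*Proof of Theorem A.* Pass to completions, using Lemma 2.2. Lemmas 5.1, 5.3 and 2.3 give
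$$\mathrm{Bord}_n(\mathcal S)\simeq\mathrm{Bord}_n(\mathcal S')\sqcup_{\mathcal D}\mathcal U,$$
where $\mathcal D\to\mathrm{Bord}_n(\mathcal S')$ is (2). Lemmas 5.2 and 2.4 identify $\mathcal U$ with $\mathrm{Cone}(\mathcal D)$ under $\mathcal D$. Therefore
$$\mathrm{Bord}_n(\mathcal S)\simeq\mathrm{Bord}_n(\mathcal S')\sqcup_{B^{k-1}\mathcal A}\mathrm{Cone}(B^{k-1}\mathcal A).$$
Extensions of $Z'$ are thus the monoidal lifts of $B^{k-1}\mathcal A\to\mathcal C$ to $\mathcal C_{\mathbb 1/}$. Since $\Omega^{k-1}(\mathcal C_{\mathbb 1/})\simeq(\Omega^{k-1}\mathcal C)_{\mathbb 1/}$, these are exactly the transformations in the statement.

Let $M$ be closed. By Lemma 2.4, the universal component at $M$ is the unique cocartesian arrow $\varnothing\to M$ in the appropriate loop category of $\mathcal U$. The proof of Lemma 5.2 constructs such an arrow, and we may take the initial function $r$ there to be constant. Its image under $J$ is a cylinder on $E_M$ with one end collapsed to $M$. This is the fibrewise cone. ∎

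*Proof of Corollary B.* The comparison theorem of [St26, §3.4] says that, assuming the ordinary cobordism hypothesis, the statement of Theorem A for $(\infty,n)$-categories is equivalent to the cobordism hypothesis with singularities. ∎

*Proof of Corollary C.* The wall is a singularity whose link consists of two points. We have $\mathrm{Bord}_n(\mathcal S')=\mathcal F\times\mathcal F$ with $\mathcal F=\mathrm{Bord}_n^{(X_0,\zeta_0)}$, so $Z'$ is a pair $(F_A,F_B)$. The link functor is $(\delta_-,\delta)$, where $\delta_-$ is defined like $\delta$ with the normal vector reversed. By Theorem A, a domain wall is such a pair together with a transformation
$$\mathbb 1\Rightarrow F_A\delta_-\otimes F_B\delta.\tag{7}$$

Erasing the wall and the labels is a domain wall valued in $\mathcal F$, with both bulk theories the identity. It gives a transformation $\eta:\mathbb 1\Rightarrow\delta_-\otimes\delta$. The component of $\eta$ at a point is an interval from $\varnothing$ to its two ends, which is a coevaluation in $\mathcal F$.

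Let $\mathcal H(\mathcal C)$ be the monoidal $(\infty,1)$-category of monoidal functors $\mathcal A\to\mathcal C$ and monoidal oplax transformations. By the ordinary cobordism hypothesis, $\mathcal H(\mathcal F)$ is the limit over $X_1$ of its framed versions. Since $\mathcal F$ has $n$-duals, $\mathcal F^\to$ has $(n-1)$-duals [St26, §3.2.2]. Evaluation at the point therefore identifies each framed version with the underlying $(\infty,1)$-category of $\mathcal F$.

A coevaluation in a limit of monoidal categories is detected termwise. Hence $\eta$ exhibits $\delta_-$ as dual to $\delta$ in $\mathcal H(\mathcal F)$, and $F_A\delta_-$ is dual to $F_A\delta$ in $\mathcal H(\mathcal C)$. Taking mates identifies the transformations (7) with the transformations $F_A\delta\Rightarrow F_B\delta$. ∎
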